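# A SUPERLINEAR LOWER BOUND FOR THE NUMBER OF SUPPORT POINTS OF THE LEAST FAVOURABLE PRIOR FOR A BOUNDED NORMAL MEAN

Claude

*Autonomous unpublished manuscript*

We consider minimax estimation, under squared error loss, of the mean of a normal distribution with unit variance when the mean lies in $[-m,m]$. The least favourable prior has been known to be finitely supported since Ghosh [*Ann. Math. Statist.* **35** (1964) 1031–1047], but the growth of its support has remained open. We prove that it has at least $cm^{4/3}$ support points, and that its gaps at distance $d$ from the boundary are $O(d^{-1/3})$. The proof shows that the risk of the minimax estimator is constant up to an error of order $\exp(-cd^{2/3})$. As an application we give a formula for the minimax estimator with the same accuracy.

**1. Introduction.** The estimation of a bounded normal mean is a basic problem of decision theory and a building block of nonparametric minimax theory [see Donoho, Liu and MacGibbon (1990), Marchand and Strawderman (2004)]. One observes $X\sim\mathcal N(\theta,1)$ with $|\theta|\le m$. Ghosh (1964) showed that the least favourable prior has a finite number $N(m)$ of support points, and Casella and Strawderman (1981) determined it for small $m$. For larger $m$ it has to be computed numerically [see Kempthorne (1987), Gourdin, Jaumard and MacGibbon (1994)]. Levit (1980) and Bickel (1981) proved that the minimax risk is $1-\pi^2/m^2+o(m^{-2})$. Bickel also showed that the rescaled prior converges weakly to the density $\cos^2(\pi t/2)$ on $[-1,1]$. These results do not say whether the support points keep a spacing comparable to the noise level, so that $N(m)$ is of order $m$, or become dense.

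The same question has been studied for the prior that maximizes mutual information in this model. There Dytso et al. (2020) bounded the support size between the orders $m$ and $m^2$, and Wang, Barletta and Dytso (2025) raised the lower bound to the order $m\sqrt{\log m}$. Numerical work of Mattingly et al. (2018) and a nonrigorous calculation of Abbott and Machta (2019) predict the order $m^{4/3}$. We know of no published proof, for either prior, of a lower bound $m^\alpha$ with $\alpha>1$.

The present paper is devoted to the least favourable prior. We show that its support points do become dense and that

$$N(m)\ge c\,m^{4/3}\tag{1.1}$$

for an absolute constant $c>0$. We expect this exponent to be sharp, but we do not prove a matching upper bound. Our upper bound is only $O(m^2)$ (see Remark 3.5).

Roughly speaking, a prior that looks locally like a lattice has its smallest risk at its atoms, whereas a least favourable prior must have its largest risk there. We make this conflict quantitative by testing the optimality condition against an exponential weight, in the spirit of the decay estimates of Agmon (1982).

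In Section 2 we state the optimality condition and derive some preliminary bounds. Section 3 contains the main results. In Section 4 we apply them to the minimax estimator and to hyperrectangles.

**2. Least favourable priors and Fisher information.** Let $\phi_t$ be the $\mathcal N(0,t)$ density, $\phi=\phi_1$, and $d(x)=m-|x|$. The letters $c,C$ denote positive absolute constants whose values may change from line to line.

We use the following classical facts [see Ghosh (1964), Brown (1971), Bickel (1981)]. The least favourable prior $\mu$ is unique, symmetric and finitely supported. Its marginal density $f=\mu*\phi$ has the smallest Fisher information $I(f)$ among the marginals of all priors on $[-m,m]$, and the minimax risk is $\rho=1-I(f)$. The minimax estimator is the Bayes rule $\delta(x)=x+\psi(x)$, where $\psi=f'/f$. Its risk satisfies $R(\theta)\le\rho$ on $[-m,m]$, with equality at every support point of $\mu$.

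Define

$$u=\sqrt f,\qquad k^2=\int (u')^2=\frac{I(f)}4,\qquad V=\frac{u''}{u}+k^2=\frac{f''}{2f}-\frac{(f')^2}{4f^2}+k^2,\tag{2.1}$$

where $k>0$. Integration by parts gives $R(\theta)=1+\mathrm E_\theta[2\psi'+\psi^2]=1+4\mathrm E_\theta[u''/u]$. Hence the function $g=(\rho-R)/4$ satisfies

$$g=-V*\phi,\qquad g\ge0\ \text{ on }[-m,m],\qquad g=0\ \text{ on }\operatorname{supp}\mu.\tag{2.2}$$

LEMMA 2.1. *Put $k_1=\pi/(2m+20)$. Then $k_1\le k\le\pi/(2m)$. Moreover, there is an absolute constant $d_0$ with the following properties.*

(a) *If $d(x)\ge d_0/2$, then $c\,d(x)^2\le m^3f(x)\le C\,d(x)^2$.*

(b) *If $d(x_0)\ge d_0$, then for all $t\in\mathbb R$*

$$\frac{f(x_0+t)}{f(x_0)}+\psi(x_0+t)^2+|V(x_0+t)|\le C(1+t^2).$$

(c) *$V(x)\to0$ as $d(x)\to\infty$, uniformly in $m$.*

PROOF. The prior with density $m^{-1}\cos^2(\pi\theta/2m)$ has Fisher information $\pi^2/m^2$, and convolution does not increase Fisher information. Thus $k\le\pi/(2m)$.

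For $x\ge m$ we have $\psi(x)\le-(x-m)$, so $f(x)\le f(m)e^{-(x-m)^2/2}$. Together with $u(m)^2=-2\int_m^\infty uu'$ and Cauchy's inequality, this gives

$$\int_m^\infty u^2\le1.3\,u(m)^2,\qquad \int_m^\infty(u')^2\ge u(m)^2/6.$$

On $[-m,m]$ write $u=u_1v$ with $u_1(x)=\cos k_1x$. Then

$$(u')^2-k_1^2u^2=u_1^2(v')^2+(u^2u_1'/u_1)',$$

and $-u_1'(m)/u_1(m)=k_1\cot(10k_1)\le1/10$. Since $k_1^2\le1/40$ and $\int u^2=1$, it follows that

$$k^2-k_1^2\ge\int_{-m}^m u_1^2(v')^2+\frac{u(m)^2}{15}.\tag{2.3}$$

In particular $k\ge k_1$.

From now on $m$ is large. The left-hand side of (2.3) is $O(m^{-3})$, and $u_1(x)$ is of exact order $(d(x)+1)/m$. Cauchy's inequality yields

$$|v(x)-v(0)|\le Cm^{-1/2}(d(x)+1)^{-1/2},\qquad |x|\le m.\tag{2.4}$$

Consequently $\int_{-m}^m(u-v(0)u_1)^2=O(1/m)$, while $\int_{-m}^mu^2=1-O(m^{-3})$. So $v(0)$ is of exact order $m^{-1/2}$. This proves (a). As $f(x)\le f(m)$ for $|x|\ge m$, it also proves the bound on $f$ in (b).

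Let $M(x)$ be the posterior mean of $(\theta-x)^2$ given $X=x$. Then $f''/f=M-1$ and $\psi^2\le M$. Jensen's inequality gives

$$e^{M(x)/4}\le\sqrt2\,(f*\phi)(x)/f(x).$$

This shows first that $|\psi(x_0)|\le C$. Because $\log f(x)+x^2/2$ is convex, we have $f(x_0+t)\ge f(x_0)e^{-C|t|-t^2/2}$. The last display now gives $M(x_0+t)\le C(1+t^2)$, which proves (b).

Finally, $|f(x+it)|\le e^{t^2/2}f(x)$. Hence the entire functions $z\mapsto f(x_0+z)/f(x_0)$ are locally uniformly bounded. By (2.4) they tend to $1$ on $[-1,1]$ as $d(x_0)\to\infty$. By Vitali's theorem their derivatives at $0$ tend to $0$. Since also $k\to0$, assertion (c) follows. □

**3. A lower bound for the number of support points.** We will show that if $V$ is small on a long interval, then it is much smaller at the centre. Let $K\ge1$ be a constant to be fixed later. For $0<\varepsilon<1$ put

$$\omega=\sqrt{\log(1/\varepsilon)},\qquad\kappa=\frac1{K\omega},\qquad L=4K\omega^3,\qquad\Delta=\varepsilon^{34/33}.\tag{3.1}$$

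We call a point $x_0$ *$\varepsilon$-regular* if $d(x_0)\ge8L$ and $|V|\le\varepsilon$ on $[x_0-4L,x_0+4L]$. We always assume $\varepsilon\le\varepsilon_0(K)$ with $\varepsilon_0(K)$ sufficiently small. Until $K$ is fixed, the constants $c,C$ do not depend on it.

When working at an $\varepsilon$-regular point, we translate it to the origin and divide $\mu$ by $f(x_0)$. This scaling does not change $V$ or $g$. By Lemma 2.1 and (2.2),

$$c\le f\le C\quad\text{and}\quad g\ge0\qquad\text{on }[-4L,4L].$$

Let $w(x)=1/\cosh\kappa x$ and $\|h\|_w^2=\int h^2w$, and note that $e^{-\kappa L}=\varepsilon^4$. Suppose that a function is bounded by a fixed polynomial. Then its integral against $w$ over $|x|\ge L$ is at most $\varepsilon^3$ in absolute value. The same holds for its integral against a fixed Gaussian kernel centred in $[-4L,4L]$, taken over the points at distance at least $L$ from the centre. We call such terms *negligible*.

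We compare $u$ with a solution $u_*$ of $u_*''+k^2u_*=0$. Since $u_**\phi_2=e^{-k^2}u_*$, there is a unique solution for which

$$y=u-u_*,\qquad Y=y*\phi_2$$

satisfy $Y(0)=Y'(0)=0$. The function $f_*=u_*^2$ is a trigonometric polynomial with frequencies $0,\pm2k$. Therefore

$$\lambda=f_*-\frac{e^{2k^2}-1}{4k^2}f_*''$$

satisfies $\lambda*\phi=f_*$. Define

$$\nu=\mu-\lambda(\theta)\,d\theta,\qquad F=\nu*\phi=f-f_*=(u+u_*)y.$$

LEMMA 3.1. *At an $\varepsilon$-regular point we have, on $[-4L,4L]$,*

$$|y|+|y'|\le CL^2\varepsilon,\qquad c\le u_*,\lambda\le C,\qquad |u'|+|u_*'|+|f_*''|\le C/L.\tag{3.2}$$

*On the real line, $u_*(x)^2+|\lambda(x)|\le C(1+x^2/L^2)$ and $(|\nu|*\phi_2)(x)\le C(1+x^2)$. Moreover,*

$$|F(x+it)|\le\varepsilon^{1/5}\qquad\text{for }|x|\le3L,\ |t|\le\omega/4.\tag{3.3}$$

PROOF. Let $\tilde u$ solve $\tilde u''+k^2\tilde u=0$ with the same value and derivative as $u$ at $0$. Since $u''+k^2u=Vu$,

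$$(u-\tilde u)(x)=\int_0^x\frac{\sin k(x-t)}k\,V(t)u(t)\,dt.$$

On $[-4L,4L]$ this function and its derivative are bounded by $C(1+x^2)\varepsilon$. Hence $(u-\tilde u)*\phi_2$ and its derivative are $O(\varepsilon)$ at $0$, and so are $u_*-\tilde u$ and its derivative. This proves the bound on $y$ and $y'$, and with it $c\le u_*\le C$ on $[-4L,4L]$.

As $m\ge8L$, we have $4kL\le\pi/4$. The identity $u_*(4L)-u_*(-4L)=2u_*'(0)\sin(4kL)/k$ then gives $|u_*'(0)|\le C/L$. Thus the constant $(u_*')^2+k^2u_*^2$ is at most $C/L^2$. Since $f_*''=2(u_*')^2-2k^2u_*^2$, the remaining bounds on the real line follow from this and Lemma 2.1(b).

For $|x|\le4L$ we now have

$$|F(x)|\le CL^2\varepsilon,\qquad|F(x+it)|\le e^{t^2/2}(|\nu|*\phi)(x)\le Ce^{t^2/2}.\tag{3.4}$$

Fix $|x|\le3L$ and consider the upper and lower half-discs with centre $x$ and radius $\omega/2$. At $x+it$ with $|t|\le\omega/4$, the harmonic measure of the diameter is at least $1-(4/\pi)\arctan(1/2)>1/3$. The two-constants theorem gives

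$$|F(x+it)|\le(CL^2\varepsilon)^{1/3}(C\varepsilon^{-1/8})^{2/3}\le\varepsilon^{1/5}.\qquad\square$$

The next result is the first use of the sign condition in (2.2). It shows that the slowly varying part of $F$ is much smaller than $\varepsilon$.

LEMMA 3.2. *At an $\varepsilon$-regular point, $\|F\|_w\le C\|F'\|_w+C\Delta$.*

PROOF. Put $F_{1/2}=\nu*\phi_{1/2}$. A Gaussian integration shows that

$$F_{1/2}(x)=\int F(x+it)\phi_{1/2}(t)\,dt.$$

Using (3.3) for $|t|\le\omega/4$ and (3.4) otherwise, we obtain $|F_{1/2}|\le C\varepsilon^{1/32}$ on $[-3L,3L]$.

Recall that $\phi(a)\phi(b)=\phi_2(a-b)\phi_{1/2}((a+b)/2)$. Because $g$ vanishes on the support of $\mu$,

$$\begin{aligned}\int g(\theta)\phi(x-\theta)\lambda(\theta)\,d\theta&=-\int g(\theta)\phi(x-\theta)\,d\nu(\theta)\\&=\int V(t)\,\phi_2(x-t)\,F_{1/2}\Big(\frac{x+t}2\Big)\,dt.\end{aligned}$$

For $|x|\le2L$ the last integral is $O(\varepsilon^{33/32})$. On $[-4L,4L]$ we have $g\lambda\ge c|g|$, and the rest of the first integral is negligible. Thus

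$$\int_{-4L}^{4L}|g(\theta)|\phi(x-\theta)\,d\theta\le C\varepsilon^{33/32},\qquad|x|\le2L.\tag{3.5}$$

Next we use the identity

$$((Vu_*)*\phi_2)(x)=-e^{k^2}\int g(\theta)\phi(x-\theta)u_*(2\theta-x)\,d\theta.\tag{3.6}$$

By linearity and conjugation it suffices to check it for $u_*(x)=e^{ikx}$. In that case both sides equal $e^{ikx-k^2}(V*\phi_2)(x+2ik)$.

By (3.2), (3.5) and (3.6),

$$Y''+k^2Y=(Vu_*)*\phi_2+(Vy)*\phi_2=O(\varepsilon^{33/32})\qquad\text{on }[-2L,2L].$$

As $Y(0)=Y'(0)=0$, we get $|Y|\le CL^2\varepsilon^{33/32}$ there. Hence $\|Y\|_w\le\Delta$.

We have $y-Y=y'*\Psi$, where $\Psi(t)=\operatorname{sign}(t)\int_{|t|}^\infty\phi_2$. Translation by $t$ has norm at most $e^{|t|/2}$ with respect to $\|\cdot\|_w$. Therefore

$$\|y\|_w\le C\|y'\|_w+\Delta.$$

On $[-L,L]$, (3.2) gives $|F|\le C|y|$ and $|y'|\le C|F'|+C|F|/L$. The contributions of $|x|>L$ to the squared norms are negligible. Thus $\|F\|_w\le C\|F'\|_w+C\|F\|_w/L+C\Delta$, and the middle term can be absorbed because $L$ is large. □

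We now apply (2.2) a second time, with the weight $w$, to control the oscillating part of $F$.

THEOREM 3.3. *There are absolute constants $c,D>0$ such that*

$$|V(x)|\le\exp\{-c\,d(x)^{2/3}\}\qquad\text{whenever }d(x)\ge D.$$

PROOF. We first show that, for a suitable absolute constant $K$,

$$|V(x_0)|\le\varepsilon^{41/40}\qquad\text{at every $\varepsilon$-regular point }x_0.\tag{3.7}$$

With the normalization above, define

$$H=(w\nu)*\phi,\qquad\|h\|_*^2=\int h^2/w,\qquad E=\|H\|_*+\|H'\|_*.$$

Since $w(\theta)\le e^{|x-\theta|}w(x)$, Lemma 3.1 gives

$$|H^{(j)}(x)|\le C(1+x^2)w(x),\qquad j=0,1,2.\tag{3.8}$$

For $|s|\le\kappa/2$ the measure $e^{s\theta}w\nu$ has total variation at most $C\kappa^{-3}$. Hence the Fourier transform of $H_s(x)=e^{sx}H(x)$ satisfies

$$|\widehat{H_s}(\xi)|\le C\kappa^{-3}e^{-\xi^2/2}.\tag{3.9}$$

Splitting Plancherel's integral at $|\xi|=2\omega$ gives $\|H_s''\|_2\le2\omega\|H_s'\|_2+\Delta$. Taking $s=\pm\kappa/2$, we obtain

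$$\|H''\|_*\le C\omega E+C\Delta.\tag{3.10}$$

From $\nu=\cosh(\kappa\theta)\,w\nu$ and $e^{\pm\kappa\theta}\phi(x-\theta)=e^{\pm\kappa x+\kappa^2/2}\phi(x\pm\kappa-\theta)$ we get the exact relation

$$F(x)=\tfrac12e^{\kappa^2/2}\{e^{\kappa x}H(x+\kappa)+e^{-\kappa x}H(x-\kappa)\}.\tag{3.11}$$

The two positive functions $\frac12e^{\pm\kappa x}w(x)$ add up to one. Moreover, $\|h(\cdot\pm\kappa)-h\|_*\le C\kappa\|h'\|_*$. So (3.11) and its derivative, together with (3.10) and $\kappa\omega=1/K$, imply

$$\|wF-H\|_*+\|wF'-H'\|_*\le C\kappa(E+\|H''\|_*)\le C(E/K+\Delta).\tag{3.12}$$

Note that $\|wh\|_*=\|h\|_w$. If $K$ is large, (3.12) and Lemma 3.2 therefore give

$$\|F\|_w+\|F'\|_w\le C(E+\Delta),\qquad E\le C\|H'\|_*+C\Delta.\tag{3.13}$$

The optimality condition (2.2) yields

$$\int VH\,dx=-\int wg\,d\nu=\int wg\lambda\,d\theta\ge-\varepsilon^3,\tag{3.14}$$

because $g\lambda\ge0$ on $[-L,L]$ and the rest is negligible.

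The last expression for $V$ in (2.1) vanishes when $f$ is replaced by $f_*$. Subtracting the two expressions and using (3.2), we find

$$V=\Big(\frac{F'}{2f}\Big)'+O\Big(\frac{|F|+|F'|}L\Big)\qquad\text{on }[-L,L].\tag{3.15}$$

Insert (3.15) in (3.14) and integrate by parts on $[-L,L]$. By (3.8), the boundary terms and the integral over $|x|>L$ are $O(\varepsilon^3)$. Cauchy's inequality and (3.13) give

$$\int_{-L}^L\frac{F'H'}f\le\frac CL(E+\Delta)E+C\varepsilon^3.$$

On the other hand, by (3.8) and (3.12),

$$\begin{aligned}\int_{-L}^L\frac{F'H'}f&=\int_{-L}^L\frac{(H')^2+(wF'-H')H'}{wf}\\&\ge c\|H'\|_*^2-C(E/K+\Delta)E-C\varepsilon^3.\end{aligned}$$

Combining these two bounds with (3.13) and $L\ge K$, we arrive at

$$E^2\le CE^2/K+C\Delta E+C\Delta^2.$$

We now fix $K$ so large that the first term on the right is at most $E^2/2$. Then $E\le C\Delta$.

Since $\|H\|_2\le E$, Fourier inversion, split at $|\xi|=2\omega$, and (3.9) give $\|H^{(j)}\|_\infty\le C\omega^3\Delta$ for $j\le2$. By (3.11), $F$, $F'$ and $F''$ obey the same bound at $0$. Now (3.15) shows that $|V(0)|\le C\omega^3\varepsilon^{34/33}\le\varepsilon^{41/40}$, which proves (3.7).

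It remains to iterate. Let $\varepsilon_0=\varepsilon_0(K)$ and $\varepsilon_{j+1}=\varepsilon_j^{41/40}$, and define $\omega_j,L_j$ by (3.1). By Lemma 2.1(c) there is an absolute constant $D_0$ such that $|V(x)|\le\varepsilon_0$ whenever $d(x)\ge D_0$. Put $D_{j+1}=D_j+8L_j$.

Suppose that $|V|\le\varepsilon_j$ on $\{d\ge D_j\}$. Then every point of $\{d\ge D_{j+1}\}$ is $\varepsilon_j$-regular, and (3.7) gives $|V|\le\varepsilon_{j+1}$ there. By induction this holds for all $j$. The $\omega_j$ grow geometrically, so $D_{j+2}\le C\omega_j^3$. Consequently:

$$\text{every $x$ with $d(x)\ge D_1$ is $\varepsilon$-regular for some $\varepsilon\le\varepsilon_0$ with }\omega\ge c\,d(x)^{1/3}.\tag{3.16}$$

As $\varepsilon=e^{-\omega^2}$, the theorem follows. □

A discrete prior can have such a smooth marginal only if its support is dense. We show this with a band-limited test function, a standard device for bounding the gaps of quadrature formulas.

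THEOREM 3.4. *There are absolute constants $c,C,D>0$ such that the following holds. If $d(x_0)\ge D$, then the least favourable prior has a support point within distance $C\,d(x_0)^{-1/3}$ of $x_0$. In particular, $N(m)\ge c\,m^{4/3}$ for all $m>0$.*

PROOF. Choose a nonzero real Schwartz function $\beta$ whose Fourier transform is supported in $[-1/2,1/2]$. Choose $r$ so large that $b(t)=(r^2-t^2)\beta(t)^2$ has positive integral. Then $b\le0$ outside $[-r,r]$, and $\hat b$ is supported in $[-1,1]$.

Take $\varepsilon$ as in (3.16) and normalize at $x_0$. For $|\xi|\le\omega/4$, (3.3) gives

$$\Big|\int e^{i\xi\theta}\phi(\theta)\,d\nu(\theta)\Big|=e^{-\xi^2/2}|F(i\xi)|\le\varepsilon^{1/5}.$$

By Fourier inversion,

$$\Big|\int b(\omega\theta/4)\phi(\theta)\,d\nu(\theta)\Big|\le Ce^{-\omega^2/5}.$$

We have $\lambda'=2e^{2k^2}u_*u_*'$, so $\phi\lambda$ is Lipschitz with an absolute constant. Since $\lambda(0)\ge c$, it follows for large $\omega$ that

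$$\int b(\omega\theta/4)\phi(\theta)\lambda(\theta)\,d\theta=\frac4\omega\Big\{\phi(0)\lambda(0)\int b+O(1/\omega)\Big\}\ge\frac c\omega.$$

If $D$ is large, the last two displays imply $\int b(\omega\theta/4)\phi(\theta)\,d\mu(\theta)>0$. Hence $\mu$ has a support point within distance $4r/\omega\le C\,d(x_0)^{-1/3}$ of $x_0$.

For $m\ge2D$, apply this to all $x_0\in[-m/2,m/2]$ to obtain $N(m)\ge cm^{4/3}$. For $m<2D$ the same bound holds after decreasing $c$. □

REMARK 3.5. The usual count of zeros gives $N(m)=O(m^2)$ as $m\to\infty$. Indeed, $|\delta|\le m$, so $R$ is entire with $|R(z)|\le(m+|z|)^2e^{(\operatorname{Im}z)^2/2}$, and $R(m+2)-\rho\ge3$. Now apply Jensen's formula to $R-\rho$ on the disc with centre $m+2$ and radius $4m+4$. Whether $N(m)=O(m^{4/3})$ remains open.

**4. Applications.** We give two consequences of the results in Section 3.

4.1. *The minimax estimator and its risk.* Away from the boundary, the minimax estimator is determined to high accuracy by the single number $a=\sqrt{1-\rho}=2k$. By Lemma 2.1 this number lies in $[\pi/(m+10),\pi/m]$. A correction of tangent form already appears in the asymptotically minimax rules of Levit (1980) and Bickel (1981). The following result concerns the exact minimax rule.

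COROLLARY 4.1. *There are absolute constants $c,C,D>0$ such that, whenever $d(x)\ge D$,*

$$|\delta(x)-x+a\tan(ax/2)|\le Ce^{-c\,d(x)^{2/3}},\qquad 0\le\rho-R(x)\le Ce^{-c\,d(x)^{2/3}}.$$

PROOF. For the second assertion write $\rho-R=-4V*\phi$. Use Theorem 3.3 within distance $d(x)/2$ of $x$, and Lemma 2.1(b) elsewhere.

For the first assertion we may assume $x\ge0$. The function $u'(t)\cos kt+ku(t)\sin kt$ vanishes at $0$ by symmetry, and its derivative is $V(t)u(t)\cos kt$. Therefore

$$\frac{u'(x)}{u(x)}+k\tan kx=\frac1{u(x)\cos kx}\int_0^xV(t)u(t)\cos kt\,dt.$$

By Lemma 2.1, $u(t)\cos kt$ is of exact order $d(t)^2m^{-5/2}$ on $[0,x]$. So the right-hand side is bounded in absolute value by

$$C\,d(x)^{-2}\int_{d(x)}^\infty s^2e^{-cs^{2/3}}\,ds.$$

Since $\delta(x)=x+2u'(x)/u(x)$, the assertion follows after decreasing $c$. □

4.2. *Hyperrectangles.* Let $X\sim\mathcal N(\theta,I_p)$ with $\theta\in\prod_{i=1}^p[-m_i,m_i]$, under squared Euclidean loss. The coordinatewise minimax rule is Bayes for the product of the one-dimensional least favourable priors, and its risk is maximal on the support of this product. Hence the product is least favourable. Any other least favourable prior has the same Bayes rule, hence the same marginal density, and therefore coincides with the product. By Theorem 3.4, the least favourable prior has at least $c^p\prod_{i=1}^pm_i^{4/3}$ support points.
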